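\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Qing--Yuan theorems on static spaces and CPE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing and Yuan classified closed vacuum static 3-manifolds, and verified Besse's conjecture in dimension 3, when the complete divergence of the Cotton tensor is nonnegative. We give a short self-contained proof of both theorems. It uses neither the classification of conformally flat static spaces nor the theorem on CPE metrics of harmonic curvature. The first is replaced by a conservation law for the traceless Ricci tensor, and the second by one Sturm comparison. The same proof covers closed Bach flat manifolds of any dimension.
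\end{abstract}

\maketitle

\section{Introduction}

For a static space-time $-f^2dt^2+g$, the vacuum Einstein equations with cosmological constant can be read on a single time slice $(M^n,g)$. Throughout this note $M$ is connected and closed (compact with no boundary), and $n\geq 3$. One calls $(M^n,g)$ a vacuum static space if some smooth function $f\not\equiv0$ satisfies
\begin{equation}\label{static}
\nabla^2 f=\Big(Ric-\frac R{n-1}g\Big)f .
\end{equation}

Fischer and Marsden \cite{FM} met this equation when linearizing the scalar curvature, and raised the problem of finding all closed solutions. Besides Ricci flat manifolds and round spheres, there are products with a circle and the warped products of Ejiri \cite{Ejiri}. Kobayashi \cite{Kobayashi} and Lafontaine \cite{Lafontaine} solved the problem for locally conformally flat metrics.

A closely related equation describes the critical points of the total scalar curvature among unit volume metrics of constant scalar curvature. A metric with constant $R$ is called CPE if some smooth $f\not\equiv0$ satisfies
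\begin{equation}\label{cpe}
\nabla^2 f=\Big(Ric-\frac R{n-1}g\Big)f+\frac R{n(n-1)}g .
\end{equation}

\begin{conjecture}[Besse \cite{Besse}]\label{besse}
Every CPE metric is Einstein.
\end{conjecture}

For the locally conformally flat case see \cite{Lafontaine, CHY}. The case of harmonic curvature is due to Yun, Chang and Hwang \cite{YCH}, whose proof was completed in an erratum.

Let $C_{ijk}$ be the Cotton tensor and $\mathcal C=\nabla^k\nabla^j\nabla^iC_{ijk}$ its complete divergence. We reprove the two main theorems of Qing and Yuan \cite{QY}.

\begin{thm}\label{thm:static}
Let $(M^3,g)$ be a closed vacuum static space with $\mathcal C\geq0$. Up to scaling and a finite quotient, it is one of the following:
\begin{itemize}
\item a flat 3-manifold;
\item $S^3$;
\item $S^1\times S^2$;
\item $S^1\times_rS^2$, with $g=ds^2+r(s)^2g_{S^2}$, where $g_{S^2}$ is a round metric and $r$ is a non-constant positive periodic solution of $r''=r^{-2}-r$.
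\end{itemize}
\end{thm}

The functions $r$ in the last item are those of Example 4 in \cite{Kobayashi}. In the last two items the circle may be closed up with a rotation of $S^2$. Remark \ref{twist} shows that the list has to be read in this way.

\begin{thm}\label{thm:cpe}
A CPE metric on a closed 3-manifold with $\mathcal C\geq0$ is Einstein.
\end{thm}

The proof in \cite{QY} obtains $C=0$ from a chain of integral identities for the Bach tensor. It then passes to the local splitting near regular level sets of $f$, to Kobayashi's analysis of the resulting ODE, and to \cite{YCH}. The first step can be shortened with the formula for the divergence of the Bach tensor \cite{CC}, as in \cite{CCCMM, HY}. The later steps are still quoted in recent work; see for instance \cite{BCV}.

Our proof has three steps and quotes none of these results. Write $E=Ric-\frac Rng$.
\begin{enumerate}
\item One integration by parts shows that the trace-free part $Z$ of $df\wedge E$ vanishes. This is an integrated form of the shortcut just mentioned.
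\item We define the warping function by $r=\mathrm{const}\cdot|E|^{-1/n}$, rather than through the level sets of $f$. A conserved quantity bounds $r$, so $E$ vanishes everywhere or nowhere. The splitting is then global at once. No gluing across critical levels, analyticity, or list of ODE solutions is needed.
\item In the CPE case, Sturm comparison with the explicit function $r^{-(n+2)/3}r'$ excludes the warped products.
\end{enumerate}

The tensor $Z$ and Proposition \ref{prop:Z} come from \cite{KO, QY}, and the plan of making such a tensor vanish is that of Cao and Chen \cite{CC}. The equation for $r$ and its first integral are in \cite{Kobayashi}. Recovering a warped product from a simple Ricci eigenvalue is an idea of Derdzi\'nski \cite{Derdzinski}, and closed conformal vector fields were used in this subject in \cite{Lafontaine, Ye}. What we add is the short route through step (2), and the comparison in step (3), which we have not found in the literature.

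Section 2 normalizes the equations and introduces $Z$. Section 3 carries out steps (2) and (3) in all dimensions, and also recovers the results of \cite{QY} on closed Bach flat manifolds; noncompact ones are not considered here. Section 4 contains step (1) and the proofs of Theorems \ref{thm:static} and \ref{thm:cpe}.

\section{Preliminaries}

Equations \eqref{static} and \eqref{cpe} are the cases $\epsilon=0$ and $\epsilon=1$ of
\begin{equation}\label{both}
\nabla^2f=fE+\frac R{n(n-1)}(\epsilon-f)g .
\end{equation}
We begin with some standard facts (cf. \cite{FM}).

\begin{lemma}\label{basic}
On a closed vacuum static space or CPE manifold, $f$ does not vanish on any nonempty open set, and $R$ is constant. If $f$ is constant, then $E=0$, and $Ric=0$ when $\epsilon=0$. If $f$ is not constant, then $R>0$.
\end{lemma}

\begin{proof}
Suppose $f$ vanishes on a nonempty open set. Then $\epsilon R\equiv0$, since $R$ is constant when $\epsilon=1$. So $f$ solves a homogeneous linear second order ODE along each geodesic issuing from that set, and $f\equiv0$, which is excluded.

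The trace of \eqref{both} is $\Delta f=\frac R{n-1}(\epsilon-f)$. When $\epsilon=0$, the divergence of \eqref{static} therefore reduces to $f\,dR=0$, and $R$ is constant. The claims for constant $f$ follow from the trace-free part and the trace of \eqref{both}. The last claim follows from $\int_M|\nabla f|^2=\frac R{n-1}\int_M(f-\epsilon)^2$.
\end{proof}

When $f$ is not constant we always scale $g$ so that $R=n(n-1)$. Then
\begin{equation}\label{main}
\nabla^2f=fE+(\epsilon-f)g,\qquad \operatorname{div}E=0,\qquad C_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}.
\end{equation}
We call such a triple $(M^n,g,f)$ a \emph{normalized solution}. Our curvature conventions are
\begin{gather}
\nabla_i\nabla_j\nabla_ku-\nabla_j\nabla_i\nabla_ku=R_{ijkl}u^l,\label{ricci}\\
R_{ijkl}=W_{ijkl}+\tfrac1{n-2}(E_{ik}g_{jl}-E_{il}g_{jk}-E_{jk}g_{il}+E_{jl}g_{ik})+g_{ik}g_{jl}-g_{il}g_{jk}.\label{weyl}
\end{gather}

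For a 1-form $v$ and a symmetric 2-tensor $P$, put $(v\wedge P)_{ijk}=v_iP_{jk}-v_jP_{ik}$. A tensor $T_{ijk}$ that is skew in $i,j$ is the orthogonal sum of a tensor $v\wedge g$ and a trace-free one, that is, one with $g^{jk}T_{ijk}=0$. We write $\equiv$ between such tensors if their trace-free parts agree, and we define
$$
Z=\text{the trace-free part of } df\wedge E .
$$

\begin{prop}\label{prop:Z}
For a normalized solution,
\begin{equation}\label{Z}
R_{ijkl}f^l\equiv W_{ijkl}f^l-\frac1{n-2}Z_{ijk},\qquad fC_{ijk}-W_{ijkl}f^l=-\frac{n-1}{n-2}Z_{ijk}.
\end{equation}
\end{prop}

\begin{proof}
The first formula is \eqref{weyl} contracted with $f^l$. Differentiating \eqref{main} and using \eqref{ricci} gives $R_{ijkl}f^l\equiv fC_{ijk}+Z_{ijk}$. The second formula follows, because both of its sides are trace-free.
\end{proof}

\section{$Z$-flat and Bach flat cases}

In this section we determine the normalized solutions with $Z=0$. Given a unit vector field $\nu$, a prime denotes differentiation along $\nu$, and $X^\perp=X-\langle X,\nu\rangle\nu$.

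\begin{prop}\label{structure}
Let $(M^n,g,f)$ be a normalized solution with $Z=0$ that is not Einstein. Then on $M$, or on a double cover of $M$, there are a smooth unit vector field $\nu$ and a smooth function $r>0$ such that
\begin{equation}\label{geom}
E=r^{-n}(g-n\,\nu\otimes\nu),\qquad \nabla r=r'\nu,\qquad \nabla_X\nu=\frac{r'}rX^\perp,
\end{equation}
and
\begin{equation}\label{ode}
r''=r^{1-n}-r,\qquad r'f'-r''f=\epsilon r,\qquad \Big(\frac{f'}r\Big)'=-nr^{-n-1}f .
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega=\{E\neq0\}$. If $df$ vanished on a nonempty open subset of $\Omega$, then so would $fE$ by \eqref{main}, contrary to Lemma \ref{basic}. Hence the regular points of $f$ are dense in $\Omega$.

At a regular point, $Z=0$ says that for some 1-form $v$,
$$
df(X)\,EY-df(Y)\,EX=v(X)Y-v(Y)X .
$$
Taking independent $X,Y\perp\nabla f$ shows that $v$ vanishes on $(\nabla f)^\perp$. Taking $X=\nabla f$ then shows that $E$ is a multiple of the identity on $(\nabla f)^\perp$. As $E$ is symmetric and trace-free, we get
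$$
E=\mu(g-n\,\nu\otimes\nu),\qquad \nabla f=f'\nu,\qquad |\nu|=1 .
$$
By continuity this holds at every point of $\Omega$, with $\mu\neq0$. The eigenvalue $(1-n)\mu$ is simple, so $\mu$ is smooth on $\Omega$ and $\nu$ is smooth up to sign.

The component of \eqref{main} orthogonal to $\nu$ reads $f'\nabla_X\nu=(\epsilon+(\mu-1)f)X^\perp$. Thus $\nabla_X\nu=hX^\perp$ with $h=\operatorname{div}\nu/(n-1)$, at regular points and hence on all of $\Omega$. In particular $\nabla_\nu\nu=0$, and \eqref{main} gives
\begin{equation}\label{hf}
hf'=\epsilon+(\mu-1)f,\qquad f''=hf'-n\mu f .
\end{equation}
Next,
$$
0=\operatorname{div}E=\nabla\mu-n\big(\mu'+(n-1)h\mu\big)\nu
$$
gives $\nabla\mu=-nh\mu\,\nu$. Write $\mu=ar^{-n}$ with $r>0$ and $a=\pm1$. Then $\nabla r=hr\nu$, so $h=r'/r$ and
$$
\nabla_X(r\nu)=r'X .
$$
The contracted Ricci identity for the vector field $r\nu$ now gives $Ric(r\nu)=-(n-1)\nabla r'$. Since $Ric(\nu)=(n-1)(1-\mu)\nu$, this means
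$$
\nabla r'=(ar^{1-n}-r)\nu .
$$
Consequently the function
\begin{equation}\label{k}
k=(r')^2+r^2+\frac{2a}{n-2}r^{2-n},
\end{equation}
which does not depend on the sign of $\nu$, has zero gradient on $\Omega$.

On a component of $\Omega$, \eqref{k} bounds $r$ from above, so $|E|$ is bounded away from zero. The component is therefore closed in $M$, and $\Omega=M$. At a minimum point of $r$ we have $0\leq r''=ar^{1-n}-r$, so $a=1$. Finally, \eqref{hf} becomes the last two equations of \eqref{ode}.
\end{proof}

Let $(N,g_N)$ be closed, let $A$ be an isometry of $N$, and let $r>0$ be a function on $\mathbb R$ with period $\ell$. We write $S^1\times_rN$ for the quotient of $(\mathbb R\times N,\ ds^2+r(s)^2g_N)$ by the map $(s,x)\mapsto(s+\ell,Ax)$.

\begin{thm}\label{split}
In the situation of Proposition \ref{structure}, $M$ is a finite quotient of some $S^1\times_rN$. Here $r''=r^{1-n}-r$, and $N$ is a closed simply connected Einstein manifold of positive scalar curvature.
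\end{thm}

\begin{proof}
Pass to the double cover if necessary. Since $\nabla\nu$ is symmetric, $\nu=\nabla s$ for a function $s$ on the universal cover. The flow of $\nu$ is complete and identifies that cover with $\mathbb R\times N$, where $N=s^{-1}(0)$ is connected, simply connected and complete. By \eqref{geom}, $r=r(s)$ and $g=ds^2+r^2g_N$.

On vectors tangent to $N$, the warped product formula and \eqref{geom} give
$$
Ric_N-\big(rr''+(n-2)(r')^2\big)g_N=Ric=(n-1+r^{-n})\,r^2g_N .
$$
That is, $Ric_N=(n-2)k\,g_N$, with $k>0$ as in \eqref{k}. By Myers' theorem $N$ is compact.

Deck transformations preserve $\nu$ and $r$, so each has the form $(s,x)\mapsto(s+\ell,Ax)$ with $A$ an isometry of $N$. Some deck transformation $\gamma$ has $\ell\neq0$, for otherwise the unbounded function $s$ would descend to a closed manifold. The quotient by $\gamma$ is compact, hence a finite cover of $M$. Replacing $\gamma$ by a power, we may assume that this cover is normal and that $A$ preserves orientation.
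\end{proof}

It remains to see that this case does not occur for CPE metrics.

\begin{lemma}\label{sturm}
If $\epsilon=1$, the system \eqref{ode} has no solution on $\mathbb R$ with $r>0$ and $f$ bounded.
\end{lemma}

\begin{proof}
Suppose there is one. By the second equation $r$ is not constant. The first equation describes motion in the potential $\frac12r^2+\frac1{n-2}r^{2-n}$, which is strictly convex and tends to infinity at both ends of $(0,\infty)$. So after a translation, $r$ is even and $2T$-periodic, with $r'(0)=r'(T)=0$, $r''(0)>0$, and $r'>0$ on $(0,T)$. Differentiating $r''/r=r^{-n}-1$ gives
\begin{equation}\label{third}
\Big(\frac{r''}r\Big)'=-nr^{-n-1}r',
\end{equation}
so $r'$ solves the third equation of \eqref{ode}, which is linear in $f$.

Adding a multiple of $r'$ to $f$ preserves all the hypotheses, so we may assume $f'(0)=0$. Then $f$ is even, by uniqueness for the third equation. The second equation gives
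$$
f(2T)=f(0)=-r(0)/r''(0)<0 .
$$
Thus $f(s+2T)-f(s)$ solves the third equation and vanishes at $0$, so it equals $cr'(s)$ for a constant $c$. Iterating, $f(s+2jT)=f(s)+jcr'(s)$, and boundedness forces $c=0$. Being even and $2T$-periodic, $f$ satisfies $f'(T)=0$.

Put $y=f'/r$. The third equation says $r^{n+1}y'=-nf$. Hence
$$
Ly:=(r^{n+1}y')'+nry=0,\qquad y(0)=y(T)=0,\qquad y'(0)>0 .
$$
We compare $y$ with $z=r^{-\beta}r'$. We have $r^{n+1}z'=r^{n+1-\beta}r''-\beta r^{n-\beta}(r')^2$, and \eqref{third} says $rr'''+nr^{1-n}r'=r'r''$. Therefore
$$
Lz=(n+2-3\beta)\,r^{n-\beta}r'r''-\beta(n-\beta)\,r^{n-\beta-1}(r')^3 .
$$
Choose $\beta=(n+2)/3$, so that $0<\beta<n$. Then $z(0)=0$, and $z>0$ and $Lz<0$ on $(0,T)$. If $b\in(0,T]$ is the first positive zero of $y$, then $y>0$ on $(0,b)$ and $y'(b)\leq0$. So
$$
0>\int_0^b(y\,Lz-z\,Ly)\,ds=\Big[r^{n+1}(yz'-zy')\Big]_0^b=-r(b)^{n+1}z(b)\,y'(b)\geq0,
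$$
a contradiction.
\end{proof}

\begin{remark}
In the variables $x=r^2/2$ and $d\tau=r\,ds$, the equation for $r$ becomes $\ddot x=(2x)^{-n/2}-1$. The exponent $\beta$ was suggested by Schaaf's criterion \cite{Schaaf} for the monotonicity of the period of such an oscillator. The proof does not use that criterion.
\end{remark}

\begin{cor}\label{einstein}
A normalized solution with $\epsilon=1$ and $Z=0$ is Einstein.
\end{cor}

\begin{proof}
Otherwise, restrict $r$ and $f$ to an integral curve of the field $\nu$ of Proposition \ref{structure}. As $M$ is closed, the curve is defined on $\mathbb R$ and $f$ is bounded. This contradicts Lemma \ref{sturm}.
\end{proof}

The Bach flat case follows at once, although we do not need it in Section 4. With the sign convention of \cite{QY}, the Bach tensor is given by
$$
(n-2)B_{jk}=-\nabla^iC_{ijk}+E^{il}W_{ijkl}.
$$

\begin{thm}[\cite{QY}]\label{bach}
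Let $(M^n,g)$ be closed and Bach flat. If it is vacuum static, then up to scaling it is Ricci flat, a round sphere, or as in Theorem \ref{split}. If it is CPE with $f$ non-constant, it is a round sphere.
\end{thm}

\begin{proof}
By Lemma \ref{basic} we may assume that we have a normalized solution. Integrating by parts and using \eqref{main} and \eqref{Z},
$$
(n-2)\int_MB_{jk}f^jf^k=\int_M(fC_{ijk}-W_{ijkl}f^l)f^jE^{ik}=\frac{n-1}{2(n-2)}\int_M|Z|^2 .
$$
So $Z=0$. If $g$ is not Einstein, then $\epsilon=0$ by Corollary \ref{einstein}, and Theorem \ref{split} applies. If $g$ is Einstein, then $u=f-\epsilon$ is non-constant and satisfies $\nabla^2u=-ug$. By Obata's theorem \cite{Obata}, a complete manifold carrying such a function is the unit sphere.
\end{proof}

\section{In dimension 3}

When $n=3$ the Weyl tensor vanishes, and \eqref{Z} becomes
\begin{equation}\label{Z3}
R_{ijkl}f^l\equiv-Z_{ijk},\qquad fC=-2Z .
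\end{equation}
This gives a one-line proof of the case $p=2$ of the integral identity in \cite{QY}, which is all we need.

\begin{prop}\label{identity}
For a normalized solution in dimension 3,
$$
\int_Mf^2\,\mathcal C=-2\int_M|Z|^2 .
$$
In particular, $Z=0$ if $\mathcal C\geq0$.
\end{prop}

\begin{proof}
Move the three derivatives onto $f^2$. Since $C_{ijk}$ is skew in $i,j$ and trace-free, \eqref{ricci} with $u=f^2$ and \eqref{Z3} give
$$
\int_Mf^2\,\mathcal C=-\int_MC^{ijk}\nabla_i\nabla_j\nabla_k(f^2)=-\int_MfC^{ijk}R_{ijkl}f^l=-2\int_M|Z|^2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
If $f$ is constant, then $Ric=0$ by Lemma \ref{basic}, and $M^3$ is flat. Otherwise we normalize, and $Z=0$ by Proposition \ref{identity}. If $g$ is Einstein, it has constant curvature $1$, and $M$ is a finite quotient of $S^3$. If not, Theorem \ref{split} applies, and the surface $N$ is a round sphere. We obtain $S^1\times S^2$ when $r$ is constant, and the last item of the list when it is not.
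\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpe}]
If $f$ is constant, use Lemma \ref{basic}. Otherwise normalize, and apply Proposition \ref{identity} and Corollary \ref{einstein}.
\end{proof}

\begin{remark}\label{twist}
In Theorem \ref{thm:static} we have $A\in SO(3)$, so the last two spaces are diffeomorphic to $S^1\times S^2$. The rotation cannot be removed from the metric. Take $r\equiv1$, $S^2$ of curvature $3$, $\ell=2\pi/\sqrt3$, $f=\cos(\sqrt3\,s)$, and $A$ of infinite order. This is a closed vacuum static space with $C=0$. In each of its finite covers only two integral curves of the Ricci eigenline $\mathbb R\nu$ are closed, whereas for $A=\mathrm{id}$ all of them are.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCV} H. Baltazar, J. Carvalho and E. Viana, \emph{On critical spaces for compact manifolds with weakly harmonic Weyl tensor}, arXiv:2612.28404.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

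\bibitem{CCCMM} H.-D. Cao, G. Catino, Q. Chen, C. Mantegazza and L. Mazzieri, \emph{Bach-flat gradient steady Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 125--138.

\bibitem{CC} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. \textbf{162} (2013), 1149--1169.

\bibitem{CHY} J. Chang, S. Hwang and G. Yun, \emph{Critical point metrics of the total scalar curvature}, Bull. Korean Math. Soc. \textbf{49} (2012), 655--667.

\bibitem{Derdzinski} A. Derdzi\'nski, \emph{Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor}, Math. Z. \textbf{172} (1980), 273--280.

\bibitem{Ejiri} N. Ejiri, \emph{A negative answer to a conjecture of conformal transformations of Riemannian manifolds}, J. Math. Soc. Japan \textbf{33} (1981), 261--266.

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

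\bibitem{HY} S. Hwang and G. Yun, \emph{Vacuum static spaces with vanishing of complete divergence of Bach tensor and Weyl tensor}, arXiv:1812.11744.

\bibitem{Kobayashi} O. Kobayashi, \emph{A differential equation arising from scalar curvature function}, J. Math. Soc. Japan \textbf{34} (1982), 665--675.

\bibitem{KO} O. Kobayashi and M. Obata, \emph{Conformally-flatness and static space-time}, Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 197--206.

\bibitem{Lafontaine} J. Lafontaine, \emph{Sur la g\'eom\'etrie d'une g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata}, J. Math. Pures Appl. \textbf{62} (1983), 63--72.

\bibitem{Obata} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem{QY} J. Qing and W. Yuan, \emph{A note on static spaces and related problems}, J. Geom. Phys. \textbf{74} (2013), 18--27.

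\bibitem{Schaaf} R. Schaaf, \emph{A class of Hamiltonian systems with increasing periods}, J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\bibitem{Ye} J. Ye, \emph{Closed vacuum static spaces with closed conformal vector fields}, arXiv:2507.10212.

\bibitem{YCH} G. Yun, J. Chang and S. Hwang, \emph{Total scalar curvature and harmonic curvature}, Taiwanese J. Math. \textbf{18} (2014), 1439--1458; Erratum, ibid. \textbf{20} (2016), 699--703.

\end{thebibliography}

\end{document}
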